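\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cl}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Bz}{\mathbf{B}^0}

\title[The range of Grauert--Riemenschneider vanishing]{The range of Grauert--Riemenschneider vanishing for Cohen--Macaulay schemes of klt type}
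\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $d\geq 5$ and $2\leq i\leq d-3$, we construct a Cohen--Macaulay klt variety $X$ of dimension $d$ in characteristic $3$ and a log resolution $\pi\colon Y\to X$ with $R^i\pi_*\omega_Y\neq 0$. Dimension five is optimal: in any characteristic, equal or mixed, a Cohen--Macaulay scheme of klt type that admits a log resolution has rational singularities in codimension four.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the dimensions in which Cohen--Macaulay klt singularities have the following property, assuming that they admit a log resolution.

\begin{defn}
An excellent integral scheme $X$ with a dualizing complex satisfies \emph{Grauert--Riemenschneider vanishing} if $R^i\pi_*\omega_Y=0$ for all $i>0$ and all resolutions $\pi\colon Y\to X$.
\end{defn}

In characteristic zero this always holds \cite{GR,Mur}. In positive characteristic it can fail for klt singularities, already in dimension three \cite{CT,Ber,ABL}. These examples are not Cohen--Macaulay, and Baudin, Kawakami and R\"osler \cite{BKR} asked whether the vanishing holds for klt singularities that are. Their main theorem states that $R^{d-1}\pi_*\sO_Y=0$ if $X$ is of klt type and of dimension $d$, and that $R^1\pi_*\omega_Y=0$ if $X$ is moreover Cohen--Macaulay. This answers the question for threefolds. See \cite{Aji,Kaw} for later work in dimension three.

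We show that the answer is negative from dimension five on. The failure begins in degree two, and it occurs in every degree up to $d-3$.

\begin{thm}\label{thm:A}
Let $k$ be an algebraically closed field of characteristic $3$, and let $d\geq 5$ and $2\leq i\leq d-3$. There exist a Cohen--Macaulay klt affine variety $X$ of dimension $d$ over $k$ and a log resolution $\pi\colon Y\to X$ such that
\[ R^i\pi_*\omega_Y\neq 0\qquad\text{and}\qquad R^3\pi_*\sO_Y\neq 0. \]
\end{thm}

Our second theorem shows that no such example exists in lower dimension.

\begin{thm}\label{thm:B}
Let $X$ be an excellent scheme of klt type, and let $\pi\colon Y\to X$ be any resolution.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $X$ admits a log resolution, then $\codim\Supp R^i\pi_*\sO_Y\geq i+2$ for all $i>0$.
\item If $X$ is Cohen--Macaulay, then $R^1\pi_*\sO_Y=0$ and
\[ \Supp R^2\pi_*\sO_Y\subseteq \Supp R^3\pi_*\sO_Y. \]
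\end{enumerate}
Under both hypotheses, $R^i\pi_*\sO_Y$ and $R^i\pi_*\omega_Y$ are supported in codimension at least five for all $i>0$.
\end{thm}

Together, the two theorems give the exact bound.

\begin{cor}\label{cor:C}
For a positive integer $d$, the following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item every $d$--dimensional Cohen--Macaulay scheme of klt type that admits a log resolution satisfies Grauert--Riemenschneider vanishing;
\item every such scheme has rational singularities;
\item $d\leq 4$.
\end{enumerate}
\end{cor}

\begin{rem}\label{rem:intro}
\begin{enumerate}
\item Theorem \ref{thm:B}(1) is stated in \cite[Theorem 3.2]{BKR} without assuming a log resolution, but we could not verify one step of the proof. The Claim there removes from an effective divisor $\sum n_iF_i$ a component $F_j$ that maximizes $(n_j-a_j)/r_j$, and it requires $n_j\geq 1$. This can fail when there are positive discrepancies. For instance, blow up a smooth point of a surface, and then twice a general point of the latest exceptional curve. Then $a=(-1,-2,-3)$, and $n=(1,0,0)$, $r=(7,9,10)$ give $j=3$. We therefore do not use that theorem, and we give a different proof of Theorem \ref{thm:B}(1). This is the only place where we assume a log resolution.
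\item The vanishing of $R^1\pi_*\sO_Y$ is due to Ishii and Yoshida \cite{IY}.
\item Let $X$ be as in Corollary \ref{cor:C}, with $d\geq 5$. Then $R^{d-1}\pi_*\omega_Y=0$ by \cite[Proposition 3.1]{BKR}, and $R^1\pi_*\omega_Y=0$ by Theorem \ref{thm:B}(1) and the duality lemma of \cite[Section 3.1]{BKR}. Thus the only degree that we leave undecided is $i=d-2$. We also do not know in which characteristics other than $3$ there are five--dimensional counterexamples.
\end{enumerate}
\end{rem}

The varieties of Theorem \ref{thm:A} are quotients of toric singularities by a foliation of rank one. Quotients by $\alpha_p$ were used by Posva \cite{Pos} to produce canonical singularities that are not Cohen--Macaulay. For $d=5$ we start from the vector field $\sum_{i=1}^4x_i^3\partial_{x_i}$, which defines Hirokado's Calabi--Yau threefold \cite{Hir}. We add a variable that makes the class in $H^3(\sO)$ of this threefold a coboundary on the punctured spectrum. The bounding cochain has a pole along the exceptional divisor, so the class survives on a resolution.

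Theorem \ref{thm:B}(1) is proved by extending pluricanonical sections from an exceptional divisor. We follow the inductive method of Siu \cite{Siu}, as developed in \cite{Pau,HM}, with the $+$--stable sections of \cite{BMP} in place of vanishing theorems. Theorem \ref{thm:B}(2) follows from a vanishing theorem for truncated Witt vectors, Theorem \ref{thm:witt}. It is related to the theorems of Tanaka \cite{Tan} and Baudin \cite{Bau} over perfect fields, but it controls $p$--power torsion and allows mixed characteristic.

\section{Preliminaries}

\subsection{Notation and terminology}
As in \cite{BKR}, all schemes that we resolve are integral, Noetherian and excellent, and have a dualizing complex. Resolutions are projective. A resolution is a \emph{log resolution} if the sum of its exceptional prime divisors has simple normal crossings (snc). A normal scheme $X$ is \emph{of klt type} if $(X,\Delta)$ is klt for some $\Q$--divisor $\Delta\geq 0$. It has \emph{rational singularities} if it is Cohen--Macaulay and $R\pi_*\sO_Y=\sO_X$ for every resolution. For an effective Cartier divisor $C$, we write $1_C$ for the canonical section of $\sO(C)$.

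By the \emph{local situation} we mean that $X=\Spec R$, where $(R,\m)$ is a local domain of dimension $d$, that $\pi\colon Y\to X$ is a resolution, and that $Z=\pi^{-1}(\m)$. For a line bundle $L$ on $Y$, Grothendieck duality then gives
\begin{equation}\label{eq:dual}
H^i_Z(Y,L)=0\iff H^{d-i}(Y,\omega_Y\otimes L^{-1})=0.
\end{equation}
In residue characteristic zero, singularities of klt type are rational by the vanishing theorems of \cite{Mur}. So we only need to treat points of residue characteristic $p>0$.

We use resolution in dimension at most three in the following form \cite{CP,CJS} (see \cite[Section 2]{BMP} for projectivity). Suppose that $V$ is integral, of dimension at most three and projective over $R$, and that $T\subsetneq V$ is closed. Then $V$ has a resolution on which the union of the exceptional locus and the preimage of $T$ is an snc divisor.

\subsection{$+$--stable sections}
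Let $V$ be normal, integral and projective over a complete local ring of residue characteristic $p>0$. For a $\Q$--divisor $\Theta\geq0$ and a Cartier divisor $M$, the submodule $\Bz(V,\Theta;M)\subseteq H^0(V,M)$ is the intersection, over all finite normal covers $f\colon V'\to V$, of the traces of $H^0(V',K_{V'}+\lceil f^*(M-K_V-\Theta)\rceil)$. It shrinks when $\Theta$ grows. If $C$ is an effective Cartier divisor, then
\[ \Bz(V,\Theta+C;M+C)=1_C\cdot\Bz(V,\Theta;M). \]

\begin{thm}[{\cite[Theorems 5.8 and 7.2]{BMP}}]\label{thm:BMP}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Suppose that $V$ is regular, $\Theta$ has snc support, $\lfloor\Theta\rfloor=0$ and $H$ is ample. Then $\Bz(V,\Theta;M+mH)=H^0(V,M+mH)$ for $m\gg0$.
\item Suppose that $K_V+\Theta$ is $\Q$--Cartier, $F$ is a normal prime divisor with coefficient one in $\Theta$, and $M-K_V-\Theta$ is big and semiample. Let $\Theta_F$ be the different. Then every element of $\Bz(F,\Theta_F;M|_F)$ lifts to $H^0(V,M)$.
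\end{enumerate}
\end{thm}

\subsection{Witt divisorial sheaves}
Fix a prime $p$. Let $D$ be a $\Q$--divisor on a normal integral scheme $V$ with function field $K$. Following \cite{Tan}, let $W_n\sO_V(D)\subseteq W_n(K)$ be the sheaf of Witt vectors $(f_0,\dots,f_{n-1})$ with $f_j\in\sO_V(\lfloor p^jD\rfloor)$. The Witt polynomials are isobaric, so this is a sheaf of groups whatever the characteristic of $K$. The Verschiebung gives exact sequences
\begin{equation}\label{eq:V}
0\to W_{n-j}\sO_V(p^jD)\to W_n\sO_V(D)\to W_j\sO_V(D)\to 0.
\end{equation}
In particular, $W_n\sO_V(D)$ is an iterated extension of the sheaves $\sO_V(\lfloor p^jD\rfloor)$.

\section{Proofs of the main theorems}

\subsection{The counterexamples}
In this subsection we prove Theorem \ref{thm:A}. The field $k$ is algebraically closed of characteristic $3$. For each $d\geq5$ we define a ring $B=k[y_1,\dots,y_d][u^{\pm1}]$, a derivation $D'$, two polynomials $\lambda$ and $c$, and an abelian group $\Lambda$ with an element $\delta$.

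\medskip\noindent\textbf{Case I: $5\leq d\leq 7$.} The variables $y_i$ are $x_1,\dots,x_4,s_1,\dots,s_{d-5},\tau$. Put
\begin{gather*}
D'=\sum x_i^3\partial_{x_i}+\sum s_i^2\partial_{s_i}+\tau^3\partial_u,\\
\lambda=(x_1^3x_2-x_1x_2^3)(x_3^3x_4-x_3x_4^3),\qquad c=1.
\end{gather*}
Let $\Lambda=\Z$, $\deg x_i=1$ and $\delta=2$.

\medskip\noindent\textbf{Case II: $d\geq8$.} Write $d=6+2r+m$ with $r\geq1$ and $m\in\{0,1\}$. The variables $y_i$ are $x_1,\dots,x_6$, $s_1,\dots,s_m$, $u_0,\dots,u_{r-1}$ and $w_1,\dots,w_r$. We write $\tau=u_0$ and $u_r=u$. Put
\begin{gather*}
D'=\sum x_i^6\partial_{x_i}+\sum s_i^2\partial_{s_i}+\sum_{j=1}^r\left(w_j\partial_{u_j}+u_{j-1}^3\partial_{w_j}\right),\\
\lambda=x_1^4(x_2^6x_3-x_2x_3^6)x_4^3,\qquad c=x_5^3x_6^3.
\end{gather*}
Let $\Lambda$ be generated by $\delta$ and the elements $e_i=\deg x_i$, subject to
\[ 5e_1=\dots=5e_6=\delta,\qquad 4e_1+e_2+e_3+3e_4+3e_5+3e_6=3\delta. \]
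This group has rank one, and its torsion subgroup is a $5$--group.

\medskip
In both cases, set
\[ D=D'+\lambda\,\partial_\tau. \]
We have $D'^2\lambda=0$, and evaluating on the variables shows that $D'^3=D^3=0$. There is a unique way to give degrees in $\Lambda$ to the remaining variables so that $D$ is homogeneous of degree $\delta$. Then $\deg(c\lambda)=4\delta$ and $\deg(c\tau)=3\delta$. Our variety is
\[ X_d=\Spec R,\qquad R=\{f\in B_0\mid Df=0\}. \]
Setting $u=1$ identifies $B_0$ with the ring of invariants of a finite diagonalizable group acting on $k[y_1,\dots,y_d]$. The ring $R$ contains all cubes of elements of $B_0$, so $X_d$ is a normal variety of dimension $d$. Let $o\in X_d$ be the image of the locus $V(y)=\{y_1=\dots=y_d=0\}$, and let $U=X_d\setminus\{o\}$.

We need two more gradings. Let $|\cdot|\colon\Lambda\to\Q$ be the homomorphism with $|\delta|=1$. We call $|f|=|\deg f|$ the \emph{size} of a homogeneous element $f$. Thus
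\[ |\tau|=3,\ |u|=8\ \text{ in Case I},\qquad |\tau|=\tfrac95,\ |u|=1+\tfrac45\cdot3^r\ \text{ in Case II}. \]
Let $\nu$ be the $\Z$--grading with $\nu(x_i)=\nu(s_i)=0$ and $\nu(\tau)=1$ that $D'$ preserves. Explicitly, $\nu(u)=3$ in Case I, and $\nu(u_j)=\nu(w_j)=3^j$ in Case II.

Consider the complex
\[ K^\bullet\colon\quad B_0\xrightarrow{D}B_\delta\xrightarrow{D^2}B_{3\delta}\xrightarrow{D}B_{4\delta}\xrightarrow{D^2}B_{6\delta}\xrightarrow{D}\cdots. \]
Its terms are $K^j=B_{a_j\delta}$, where $a_{2l}=3l$ and $a_{2l+1}=3l+1$. The monomials with $\nu\leq0$ span a subcomplex $K^\bullet_-$.

\begin{lem}\label{lem:complex}
We have $H^j(K^\bullet)=0$ for $1\leq j\leq d-2$, and $H^3(K_-^\bullet)\neq0$.
\end{lem}
\begin{proof}
Let $B'\subseteq B$ be the subring obtained by replacing the generator $\tau$ by $\tau^3$. The filtration $B'\subseteq B'+B'\tau\subseteq B$ is stable under $D$, and its associated graded is $B$ with the derivation $D'$. We first compute the cohomology of $K^\bullet$ with $D'$ in place of $D$.

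A graded $k[D']/(D'^3)$--module is a direct sum of \emph{blocks} $\langle f,D'f,\dots\rangle$ of length $1$, $2$ or $3$. Blocks of length $3$ are free and contribute no cohomology in positive degrees. For $j>0$, a block of length $1$ in degree $e\delta$ contributes to $H^j$ exactly when $e=a_j$. A block of length $2$ in degrees $e\delta,(e+1)\delta$ contributes exactly when $j$ is odd and $e=a_j$, or $j$ is even and $e+1=a_j$.

A tensor product with a free module is free. The tensor product of two blocks $\langle f,D'f\rangle$ and $\langle g,D'g\rangle$ of length $2$ is the sum of a free block and the block $\langle D'f\otimes g-f\otimes D'g\rangle$ of length $1$. Up to free summands, inspection of monomials gives
\begin{align*}
(k[s],s^2\partial_s)&=\langle1\rangle,\\
(k[x],x^3\partial_x)&=\langle1\rangle\oplus\langle x,x^3\rangle,\\
(k[x],x^6\partial_x)&=\langle1\rangle\oplus\langle x,x^6\rangle\oplus\langle x^3\rangle\oplus\langle x^4,x^9\rangle,\\
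(k[v,u^{\pm1}],v\partial_u)&=k[u^{\pm3}]\otimes(\langle1\rangle\oplus\langle u,v\rangle).
\end{align*}

\emph{Case I.} The non--free blocks $M$ of $k[x,s]$ are indexed by the subsets of $\{1,2,3,4\}$. According to the cardinality of the subset, their sizes are
\[ \{0\},\quad\{\tfrac12,\tfrac32\},\quad\{2\},\quad\{\tfrac52,\tfrac72\},\quad\{4\}, \]
and the last block is $\langle\lambda\rangle$. Up to free summands, $B$ is the sum of the modules $u^{3i}\tau^bM$ and $u^{3i}\tau^bM\otimes\langle u,\tau^3\rangle$, with $i\in\Z$ and $0\leq b\leq2$. Their sizes lie in $24i+[0,10]$ and in $24i+[8,19]$ respectively. For $1\leq j\leq5$ we have $a_j\in\{1,3,4,6,7\}$. Hence $H^1=0$, and $H^2,H^3,H^4,H^5$ have bases $\tau$, $\lambda$, $\tau^2$, $\tau\lambda$ respectively.

\emph{Case II.} First consider $k[v,w,t]$ with the derivation $w\partial_t+v\partial_w$. Let $M_n$ be the space of forms of degree $n$ that have degree at most $2$ in $t$. Then $M_1$ is free, and so is $M_n/vM_{n-1}=\langle w^{n-2}t^2,w^{n-1}t,w^n\rangle$ for $n\geq2$. Thus $k[v,w,t]/k[t^3]$ is free.

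Now let $C_j=k[\tau^3,w_1,u_1,\dots,w_j,u_j]$. The quotient $C_j/k[u_{j-1}^3,w_j,u_j]$ has an increasing filtration whose graded pieces are sums of copies of $C_{j-1}/k[u_{j-1}^3]$. By induction, $C_j/k[u_j^3]$ is free. So, up to free summands, $B$ is the sum of the blocks $u^{3i}\tau^bM$, where $i\in\Z$, $0\leq b\leq2$, and $M$ is a non--free block of $k[x]$.

Such an $M$ is determined by the residues modulo $5$ of the six exponents, none of which is $2$. We have $\Lambda/\Z\delta=(\Z/5)^6/\langle(4,1,1,3,3,3)\rangle$, and $u^{3i}\tau^b$ has class $n\cdot(4,1,1,3,0,0)$ with $n=3^{r+1}i+b$. If $u^{3i}\tau^bM$ has degrees in $\Z\delta$, the residues of $M$ are therefore
\[ (4l,\ l,\ l,\ 3l,\ 3(l+n),\ 3(l+n))\qquad\text{for some }l\in\Z/5. \]
Avoiding the residue $2$ forces $l\in\{0,1\}$ and $l+n\not\equiv 4$. The first four variables then contribute $\langle1\rangle$ if $l=0$, and the block $\langle\lambda,D'\lambda\rangle$ of sizes $\frac{14}5,\frac{19}5$ if $l=1$. The last two contribute a block of length $1$ and size $0,\frac65,\frac75,\frac{13}5$ for $l+n\equiv0,1,2,3$ respectively. So $\tau^bM$ has sizes in $[0,10]$. Since $3|u|>3r+7\geq\max(10,a_{d-2})$, only $i=0$ matters for $1\leq j\leq d-2$. The six remaining blocks have the following sizes:
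\[
\begin{array}{c|ccc}
 & b=0&b=1&b=2\\ \hline
l=0&\{0\}&\{3\}&\{5\}\\
l=1&\{4,5\}&\{6,7\}&\{9,10\}
\end{array}
\]
Hence, for $1\leq j\leq d-2$, the cohomology has basis $c\tau\in H^2$ and $c\lambda\in H^3$.

We now return to $D$. We have $D(c\tau)=c\lambda$ and $D(\tau^2)=2\tau\lambda$. So the classes found above cancel in pairs in the spectral sequence of the filtration, which proves the first assertion.

Since $D'$ preserves $\nu$, the associated graded of $K_-^\bullet$ is the direct summand $\nu\leq0$ of that of $K^\bullet$. As $\nu(c\tau)=1$ and $\nu(c\lambda)=0$, this summand has $H^2=0$, and $c\lambda$ is nonzero in its $H^3$. Thus the cocycle $c\lambda$ is not a coboundary in $K_-^\bullet$.
\end{proof}

Next we construct a partial resolution. Grade $\widetilde B=B[z]$ by $\Lambda\times\Z$, using $(\deg,\nu)$ on $B$ and giving $z$ degree $(0,1)$. Let $T$ be the corresponding smooth diagonalizable group. The derivation
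\[ \widetilde D=D'+z\lambda\,\partial_\tau \]
has degree $(\delta,0)$ and satisfies $\widetilde D^3=0$. It has no zero on $P=\Spec\widetilde B\setminus V(y)$. So it defines a free action of $\alpha_3$ on $P$, and the quotient $q\colon P\to Q$ is a torsor. By faithful flatness, both $Q$ and the divisor $\{z=0\}\subseteq Q$ are smooth.

Put $\kappa=|u|/\nu(u)>0$ and $\wt=|\cdot|-\kappa\nu$. Then $\wt(u)=0$, $\wt(z)=-\kappa$, and $D'$ raises weights by one. The formula for $D'$ now shows that $\wt(y_i)>0$ for all $i$. Moreover,
\begin{equation}\label{eq:weights}
\textstyle\sum_i\wt(y_i)>2.
\end{equation}
Indeed, $\sum\wt(x_i)+\wt(\tau)=2+\frac13$ in Case I, and $\sum\wt(x_i)+\wt(w_r)=\frac65+1$ in Case II.

On the affine chart $\{y_i\neq0\}$ of $Q$, the units $y_i^3$ and $u^3$ have linearly independent degrees. Hence $\mathcal X'=[Q/T]$ is a smooth tame stack with finite diagonalizable stabilizers. Its coarse space is
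\[ X'=Q/T=\Proj\bigoplus_{n\geq0}\left(\widetilde B_{(0,-n)}\cap\ker\widetilde D\right). \]
On $B_0$ we have $-\kappa\nu=\wt\geq0$, so setting $z=1$ identifies $\widetilde B_{(0,0)}$ with $B_0$. Thus $X'$ is projective over $X_d$. Let $E\subseteq X'$ be the image of $\{z=0\}$. It is a prime divisor lying over $o$, and $X'\setminus E\cong U$.

\begin{prop}\label{prop:klt}
The variety $X'$ is Cohen--Macaulay, and $X_d$ is klt.
\end{prop}
\begin{proof}
We first check that $T$ acts freely on $Q$ in codimension one. If at most one of the $y_i$ and $z$ vanishes at a point, then the degrees of the others generate $\Lambda\times\Z$, so the stabilizer is infinitesimal. The Lie algebra of $T$ acts on $P$ through $\tau\partial_\tau+z\partial_z$ and a second vector field, whose $x$--components are $(x_i)_i$. The $x$--components of $\widetilde D$ are $(x_i^3)_i$ or $(x_i^6)_i$, and these are proportional to $(x_i)_i$ only on finitely many lines in $x$--space. So the three vector fields are independent in codimension one. As $\widetilde D$ spans the kernel of $dq$, the action is free in codimension one.

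It follows that, in codimension one, $\omega_{X'}$ pulls back equivariantly to $\omega_Q$, and $E$ pulls back to $\dv(z)$. The sheaf $\omega_{P/Q}=\mathcal{H}om(\sO_P,\sO_Q)$ is generated by $\widetilde D^2$. Hence $q^*\omega_Q=\omega_P\otimes\omega_{P/Q}^{-1}$ has a homogeneous generator $\gamma$ of weight
\[ \textstyle\sum_i\wt(y_i)-\kappa-2=-\kappa e, \]
where $e<1$ by \eqref{eq:weights}. Its cube descends to $Q$. The kernel of $\wt$ on $(\Lambda\times\Z)\otimes\Q$ is spanned by the degree of $u$. So, for sufficiently divisible $n$ and a suitable $l$, the rational section $\gamma^nz^{-ne}u^l$ of $\omega_Q^{\otimes n}$ is $T$--invariant. Therefore
\[ K_{X'}+eE\sim_\Q0. \]
Thus $K_{X_d}\sim_\Q0$, and $(X',eE)$ is crepant over $X_d$.

For $0\leq t<1$, the pair $(Q,t\dv(z))$ is strongly $F$--regular. On each affine chart, $\sO_{X'}$ is the degree zero summand of $\sO_Q$. Projecting Frobenius splittings to this summand shows that $(X',tE)$ is strongly $F$--regular. So $X'$ is Cohen--Macaulay, and $(X',tE)$ is klt by \cite[Theorem 3.3]{HW}. Taking $t\geq e$ shows that $X_d$ is klt.
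\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Since $q$ is an $\alpha_3$--torsor, the sequence
\[ 0\to\sO_Q\to q_*\sO_P\xrightarrow{\widetilde D}q_*\sO_P\xrightarrow{\widetilde D^2}q_*\sO_P\xrightarrow{\widetilde D}\cdots \]
is exact. The locus $V(y)$ has codimension $d$, so $H^0(P,\sO_P)=\widetilde B$ and $H^j(P,\sO_P)=0$ for $1\leq j\leq d-2$. The complex of global sections therefore computes $H^j(Q,\sO_Q)$ for $j\leq d-2$. The same holds after inverting $z$. Taking $T$--invariants and setting $z=1$, we get
\[ H^j(X',\sO_{X'})=H^j(K_-^\bullet),\qquad H^j(U,\sO_U)=H^j(K^\bullet)\qquad(j\leq d-2). \]
By Lemma \ref{lem:complex}, $X_d$ has depth $d$ at $o$. With Proposition \ref{prop:klt}, this shows that $X_d$ is Cohen--Macaulay and klt. The lemma also gives $H^3(X',\sO_{X'})\neq0$.

Apply Bergh's destackification theorem \cite[Theorem 1.2]{Bergh} to $\mathcal X'$ and the smooth divisor $\{z=0\}$. It gives a sequence of blow--ups in smooth centres and root stacks along smooth divisors. At its end the coarse space $Y$ is smooth, and the transform of $E$ together with all exceptional divisors is snc on $Y$. Each step induces a projective birational morphism of coarse spaces. The derived direct image of $\sO$ is $\sO$ for each step, and also for the coarse space map of a tame stack. So $\pi\colon Y\to X_d$ is a log resolution, and
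\[ H^3(Y,\sO_Y)=H^3(X',\sO_{X'})\neq0,\qquad H^3(\pi^{-1}(U),\sO_Y)=H^3(U,\sO_U)=0. \]
Hence $H^3_{\pi^{-1}(o)}(Y,\sO_Y)\neq0$, and $R^{d-3}\pi_*\omega_Y\neq0$ by \eqref{eq:dual}. This proves the theorem for $i=d-3$. In general, take $X=X_{i+3}\times\mathbb A^{d-i-3}$.
\end{proof}

\subsection{The top direct image}
In this subsection we prove Theorem \ref{thm:B}(1). We work in the local situation, with $R$ normal, of dimension $d\geq2$ and of residue characteristic $p>0$. Let $\mathcal K$ be the constant sheaf of rational sections of $\omega_Y$. Then $H^1_Z(Y,\omega_Y)$ is the group of sections of $\mathcal K/\omega_Y$ supported on $Z$.

\begin{lem}\label{lem:indep}
If $H^1_Z(Y,\omega_Y)=0$ for one resolution of $X$, then this holds for every resolution.
\end{lem}
\begin{proof}
Let $g\colon V'\to V$ be projective and birational, with $V'$ normal and $V$ regular. Sections of $\mathcal K/\omega$ can be pulled back along $g$, because $K_{V'/V}\geq0$. They can also be pushed forward, using the trace $Rg_*\omega_{V'}\to\omega_V$. Both operations preserve the principal parts along the prime divisors of $V$.

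Now let $Y$ be any resolution and $s\in H^1_Z(Y,\omega_Y)$. By the above, $s$ has a principal part along every prime divisor over $X$. Call the divisor \emph{polar} if this part is nonzero. Polar divisors lie over $\m$. On every regular birational model $V$, the principal parts along the prime divisors of $V$ come from a section of $\mathcal K/\omega_V$.

Let $\sO$ be a regular local ring on a birational model, with no polar prime of height one. We claim that no polar divisor has a centre on $\Spec\sO$. We use induction on $e=\dim\sO$, the case $e\leq1$ being trivial. Suppose that $v$ is such a divisor. By induction, its centre is the closed point. Blow up this point, with exceptional divisor $E\cong\mathbb P^{e-1}$. The sheaves $\omega(jE)|_E=\sO_E(1-e-j)$ have no sections for $j\geq1$, so $E$ is not polar. Thus the local ring at the new centre of $v$ satisfies the same hypothesis, and by induction it has dimension $e$ again. We can therefore repeat this indefinitely. This is absurd, since the discrepancy of $v$ is a nonnegative integer that drops at each step.

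On a resolution for which the group vanishes, no prime divisor is polar. By the claim there is then no polar divisor at all, so $s=0$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $F\subseteq Z$ be a regular prime divisor of $Y$, and let $\Theta\geq0$ be a $\Q$--divisor not containing $F$. Let $M$ and $D$ be Cartier divisors, and suppose that $M-K_Y-F-\Theta-cD$ is ample for a rational number $c\geq 0$. Suppose also that some submodule of $H^0(Y,D)$ has a base ideal $\mathfrak b$ with $\mathfrak b\sO_F=\sO_F(-C)$ for a divisor $C$. Then every element of $\Bz(F,\Theta|_F+cC;M|_F)$ lifts to $H^0(Y,M)$.
\end{lem}
\begin{proof}
Since $H^0(F,M|_F)$ has finite length, we may assume that $R$ is complete. Let $g\colon Y_1\to Y$ be the normalized blow--up of $\mathfrak b$, and write $\mathfrak b\sO_{Y_1}=\sO_{Y_1}(-C_1)$. The strict transform of $F$ is finite and birational over $F$, so we identify it with $F$. Then $C_1|_F=C$. Dividing $\mathfrak b$ by its divisorial part gives an ideal whose pullback defines an effective $g$--exceptional Cartier divisor $E$. This divisor contains every $g$--exceptional divisor. Define $\Theta_1$ and $M_1$ by
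\[ K_{Y_1}+\Theta_1=g^*(K_Y+F+\Theta)+cC_1+lE,\qquad M_1=g^*M+lE, \]
with $l$ so large that $\Theta_1\geq0$. The coefficient of $F$ in $\Theta_1$ is one, and the different is $\Theta|_F+cC+lE|_F$. Since $g^*D-C_1$ is globally generated, $M_1-K_{Y_1}-\Theta_1$ is big and semiample. We conclude by Theorem \ref{thm:BMP}(2), because $H^0(Y_1,M_1)=1_{lE}\cdot H^0(Y,M)$.
\end{proof}

\begin{thm}\label{thm:top}
If $X$ is of klt type and admits a log resolution, then $H^{d-1}(Y,\sO_Y)=0$ for every resolution $Y$.
\end{thm}
\begin{proof}
Suppose not. By \eqref{eq:dual} and Lemma \ref{lem:indep}, we may assume that $\pi$ is a log resolution and that there is a nonzero $s\in H^1_Z(Y,\omega_Y)$. Let $E_i$ be the exceptional prime divisors, and let $N=\sum n_iE_i$ be the divisor of poles of $s$. Then $N\neq0$ is supported on $Z$, and $s$ is a section of $\sO_N(K_Y+N)$ that is nonzero on every component of $N$.

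\medskip\noindent\emph{Step 1: we may assume that $E_i\cap E_j=\emptyset$ whenever $n_i\geq2$ and $n_j=0$.}

Call a component $\Sigma$ of such an intersection \emph{bad}, and choose one with $n_i$ maximal. Blow it up and pull back $s$. The scheme $E_i$ does not change, and the new divisor has pole order $n'\leq n_i-1$. The effective divisor $\dv(s|_{E_i})$ decreases by $(n_i-1-n')\Sigma$, which is a strict decrease if $n'=0$. If $n'>0$, the number of bad loci in $E_i$ drops. So after finitely many such blow--ups $E_i$ contains no bad locus. Later centres lie on divisors of pole order zero, and hence miss $E_i$. All the new divisors have pole order less than $n_i$, so the process terminates.

\medskip\noindent\emph{Step 2: choice of a component.}

Let $(X,\Delta)$ be klt and $\Delta_Y=\pi^{-1}_*\Delta$. Write $K_Y+\Delta_Y+\sum a_iE_i=\pi^*(K_X+\Delta)$, so that $a_i<1$. Since $R$ is local,
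\[ K_Y+N+\Delta_Y\sim_\Q W:=\textstyle\sum(n_i-a_i)E_i. \]
Choose an ample divisor $H$ such that $-H$ is effective and contains $N$. Write $-H=G+G'$, where $G=\sum r_iE_i$ and $G'$ has no exceptional component. Let $\rho>0$ be the maximum of $(n_i-a_i)/r_i$ over the components of $N$. After perturbing a multiple of $H$, it is attained at a single component $F$. Then
\[ \Gamma=W-\rho G \]
has coefficient zero at $F$, and negative coefficients at the other components of $N$.

We have $-(K_Y+N)\sim_\Q\rho H+\rho G'+\Delta_Y-\Gamma$. If $F$ had multiplicity at least two in $N$, then $\Gamma|_F\leq0$ by Step 1. As in the argument of \cite{BKR}, $-(K_Y+N)|_F$ would then be big, contradicting $s|_F\neq0$. So $F$ has multiplicity one. From now on we write $s$ for $s|_F$.

\medskip\noindent\emph{Step 3: extension of the powers of $s$.}

Choose rational numbers $0<\lambda_1\ll1\ll\lambda_2$. For $j=1,2$, let $B_j=N-F+\lambda_j\Gamma$, and let $B_j^+$ be its positive part. Then $\lfloor B_1^+\rfloor$ is supported on the $E_i$ with $n_i\geq2$, and $\lfloor B_2^+\rfloor$ on the $E_i$ with $n_i=0$. These two divisors are disjoint by Step 1. Hence, for $m\gg0$ and $L=(K_Y+N+mH)|_F$, Theorem \ref{thm:BMP}(1) and Serre vanishing give
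\begin{equation}\label{eq:sum}
\Bz(F,B_1^+|_F;L)+\Bz(F,B_2^+|_F;L)=H^0(F,L).
\end{equation}
Fix such an $m$, large and divisible enough that the following also hold:
\begin{itemize}
\item $mH|_F$ is very ample;
\item $t_0=m/\rho$ is an integer, $t_0\Delta$ is integral and $t_0(K_X+\Delta)$ is Cartier;
\item for all integers $0\leq t\leq\lambda_2+1$, every section of $t(K_Y+N)+mH$ on $F$ lifts to $Y$.
\end{itemize}
Let $\Xi$ be an effective integral exceptional divisor, not containing $F$, with $\Xi+B_j\geq0$ for $j=1,2$. Put
\[ C_t=\lceil t\Delta_Y\rceil+t\Xi+mG',\qquad D_t=t(K_Y+N)+mH+C_t. \]

\begin{cl}
For every integer $0\leq t\leq t_0$, the space $s^t\,1_{C_t}\cdot H^0(F,mH|_F)$ lifts to $H^0(Y,D_t)$.
\end{cl}
\noindent\emph{Proof of the claim.} It holds for $t\leq\lambda_2+1$. Assume that it holds for some $t$ with $\lambda_2<t<t_0$. Fix $j\in\{1,2\}$, and set $\varepsilon=\lambda_j/t\in(0,1)$ and $\mu=\varepsilon(m-t\rho)>0$. The divisor
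\[ \Theta=B_j+(C_{t+1}-C_t)+\varepsilon\left(\lceil t\Delta_Y\rceil-t\Delta_Y+t\Xi\right)+\mu G' \]
is effective and does not contain $F$. From
\[ D_t\sim_\Q t\Gamma+(m-t\rho)(H+G')+\lceil t\Delta_Y\rceil-t\Delta_Y+t\Xi \]
we obtain
\[ D_{t+1}-K_Y-F-\Theta-(1-\varepsilon)D_t\sim_\Q\mu H. \]
By induction, Lemma \ref{lem:lift} applies with $M=D_{t+1}$, $D=D_t$, $c=1-\varepsilon$ and $C=t\dv(s)+C_t|_F$. Since $\mu\leq\varepsilon m$, we have $\Theta+cC_t\leq B_j^++C_{t+1}$. Therefore
\[ \Bz(F,\Theta|_F+cC;D_{t+1}|_F)\supseteq s^t\,1_{C_{t+1}}\cdot\Bz(F,B_j^+|_F;L), \]
and all of these sections lift. Summing over $j$ and using \eqref{eq:sum}, we see that $s^t\,1_{C_{t+1}}\cdot H^0(F,L)$ lifts. As $s\cdot H^0(F,mH|_F)\subseteq H^0(F,L)$, the claim follows.

\medskip
Finally, $D_{t_0}$ is linearly equivalent to $t_0(\Gamma+\Xi)$, which is exceptional and has coefficient zero at $F$. Its global sections are therefore elements of $R$, and their restrictions to $F$ span a space of dimension at most one over $R/\m$. This contradicts the claim, since $mH|_F$ is very ample and $\dim F\geq1$.
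\end{proof}

\subsection{The second direct image}
It remains to prove Theorem \ref{thm:B}(2). We begin with a statement about surfaces.

\begin{lem}\label{lem:surface}
Let $E$ be a regular integral projective surface over a field $k$ of characteristic $p>0$. Let $\Sigma$ be a reduced divisor and $H$ an ample divisor on $E$. There is a constant $c$ with the following property. If $B$ is a $\Q$--divisor that is integral outside $\Sigma$, if $-B$ is ample, and if $-p^lB\cdot H>c$, then $H^1(E,W_l\sO_E(B))=0$.
\end{lem}
\begin{proof}
The equations of $E$ in a projective space involve only finitely many elements of $k$. Hence $\Omega_{E/\mathbb F_p}$ is the direct sum of a coherent sheaf and a free one. So there are a divisor $C$ and a map from $\Omega_{E/\mathbb F_p}$ to a direct sum of copies of $\sO_E(C)$ that is injective at the generic point. Put $c=(C+\Sigma)\cdot H$.

Let $K$ be the function field of $E$. Serre's map
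\[ W_l(K)\to\Omega_{K/\mathbb F_p},\qquad (f_0,\dots,f_{l-1})\mapsto\textstyle\sum_jf_j^{p^{l-1-j}-1}df_j, \]
is additive, and its kernel is the image of Frobenius. This follows from \cite{Ser} and \cite[I.3.11]{Ill}, as $K$ is a filtered union of smooth $\mathbb F_p$--algebras. Thus the cokernel $\mathcal B$ of the injective Frobenius map $W_l\sO_E(B)\to W_l\sO_E(pB)$ embeds in $\Omega_{K/\mathbb F_p}$.

Consider a prime divisor with coefficient $b$ in $B$. If $f_j$ has order at least $-p^{j+1}b$ along it, then $f_j^{p^{l-1-j}}d\log f_j$ has order at least $-p^lb-1$. If $b$ is an integer, this improves to $-p^lb$, because $p$--th powers can be taken out of the differential. So the coordinates of a global section of $\mathcal B$ are sections of $\lfloor C+\Sigma+p^lB\rfloor$. This divisor has negative degree, and hence $H^0(E,\mathcal B)=0$.

It follows that Frobenius is injective on $H^1(E,W_l\sO_E(B))$. The same argument applies to every $p^eB$, so this group embeds in $H^1(E,W_l\sO_E(p^eB))$. For $e\gg0$ the latter is zero by \eqref{eq:V}, Serre duality and Serre vanishing.
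\end{proof}

The next theorem makes no assumption on the singularities of $X$.

\begin{thm}\label{thm:witt}
In the local situation, suppose that $d\geq3$ and that $R/\m$ has characteristic $p>0$. Then the map $H^2_Z(Y,W_n\sO_Y)\to H^2_Z(Y,\sO_Y)$ is zero for $n\gg0$.
\end{thm}
\begin{proof}
By functoriality, we may replace $Y$ by another resolution of a local domain that maps to $Y$, provided that its closed fibre is the preimage of $Z$ and that pullback is injective on $H^2_Z(\sO)$.

\medskip\noindent\emph{Step 1: reduction to $d=3$.}

Suppose that $d>3$. If $\dim Z=0$, then $H^2_Z(Y,\sO_Y)=0$, so assume $\dim Z>0$. By \eqref{eq:dual}, there is a very ample line bundle $L$ with $H^2_Z(Y,L^{-1})=0$. Choose generating sections $s_0,\dots,s_N$ of $L$, and let $R'$ be the localization of $R[t_0,\dots,t_N]$ at the prime generated by $\m$. The divisor $Y_1=\{\sum t_is_i=0\}\subseteq Y_{R'}$ is a localization of a vector bundle over $Y$. So it is regular and integral, and it dominates $Y$. It is therefore a resolution of its image in $\Spec R'$, which is local of dimension $d-1$. By faithful flatness and the choice of $L$, pullback to $Y_1$ is injective on $H^2_Z(\sO)$.

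\medskip\noindent\emph{Step 2: reduction to simple normal crossings.}

Now $d=3$. Choose an effective divisor $G_0$ with $-G_0$ ample. There is a resolution $h\colon Y'\to Y$ such that $\m\sO_{Y'}$ is invertible, and such that the exceptional divisors and the preimage of $Z\cup G_0$ form an snc divisor. The map $\sO_Y\to Rh_*\sO_{Y'}$ is split by the trace, since $K_{Y'/Y}\geq0$. As $Y$ is regular, there is an effective $h$--exceptional divisor $G_1$ with $-G_1$ ample over $Y$. Replace $Y$ by $Y'$, and let $D=p^{-a}(bh^*G_0+G_1)$ with $a\gg b\gg0$. Then $D\geq0$, $\lfloor D\rfloor=0$, $-D$ is ample and $Z\cup\Supp D$ is snc. Moreover, $\m\sO_Y=\sO_Y(-F)$ for an effective divisor $F$ with $-F$ nef.

The map in the theorem factors through $H^2_Z(Y,W_n\sO_Y(D))$. We show that this group vanishes for $n\gg0$.

\medskip\noindent\emph{Step 3: filtration by pole order.}

Put $q=p^{n-1}$. Take $n$ so large that $qD$ is integral and $-D/2-F'/q$ is ample for all integral divisors $0\leq F'\leq F$. Let $\iota\colon Y\setminus Z\to Y$ be the inclusion, which is affine, and let $\mathcal W=W_n\sO_Y(D)$. Then $H^2_Z(Y,\mathcal W)=H^1(Y,\iota_*\iota^*\mathcal W/\mathcal W)$.

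The sheaf $\iota_*\iota^*\mathcal W$ is the union of an increasing sequence of sheaves $W_n\sO_Y(D')$, starting with $\mathcal W$. We can choose it so that each $D'$ has the form $D+(mF+F')/q$, with $m\geq0$ and $F'$ as above, and exceeds its predecessor by $E/q$ for a component $E$ of $Z$. It suffices to show that $H^1(Y,\mathcal Q)=0$ for each quotient
\[ \mathcal Q=W_n\sO_Y(D')/W_n\sO_Y(D'-E/q). \]

Let $j\geq0$ be minimal such that the coefficient of $E$ in $p^jD'$ is an integer. Then $j\leq n-1$. Choose a rational function $g$ so that $B=p^jD'-\dv(g)$ does not contain $E$. We have $W_j\sO_Y(D')=W_j\sO_Y(D'-E/q)$. So \eqref{eq:V} and multiplication by the Teichm\"uller lift of $g$ give the first of the isomorphisms
\[ \mathcal Q\cong W_{n-j}\sO_Y(B)/W_{n-j}\sO_Y(B-p^jE/q)\cong W_{n-j}\sO_E(B|_E). \]
The second is restriction of each Witt component to $E$. Here rounding commutes with restriction by the snc condition.

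The divisor $B|_E$ is integral outside the intersection of $E$ with the other components of $Z\cup\Supp D$. Since $-D'+D/2$ is ample, so is $-B|_E$. For a fixed ample divisor $H$ on $E$,
\[ -p^{n-j}B|_E\cdot H=-p^nD'|_E\cdot H\geq-\tfrac12p^nD|_E\cdot H. \]
The right side does not depend on $D'$ and tends to infinity with $n$. There are finitely many components $E$. So for $n\gg0$, Lemma \ref{lem:surface} applies to all the quotients $\mathcal Q$ at once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
At a point of codimension $e$, the sheaves $R^i\pi_*\sO_Y$ with $i\geq\max(e,1)$ vanish for dimension reasons. So (1) follows from Theorem \ref{thm:top} by localization. Log resolutions exist in dimension at most three. Hence, even without the hypothesis of (1), $R^1\pi_*\sO_Y$ vanishes in codimension two and $R^2\pi_*\sO_Y$ vanishes in codimension three.

Now let $X$ be Cohen--Macaulay. In the local situation, we write $U$ for the punctured spectrum and $V=Y\setminus Z$.

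Suppose that $R^1\pi_*\sO_Y\neq0$, and localize at a generic point of its support. Then $d\geq3$ and $H^1(V,\sO_V)=H^1(U,\sO_U)=0$. Also $H^1_Z(Y,\sO_Y)=0$, by \eqref{eq:dual} and the general vanishing $R^{d-1}\pi_*\omega_Y=0$ \cite[Proposition 3.1]{BKR}. So $H^1(Y,\sO_Y)=0$, a contradiction.

If the inclusion in (2) fails, then $R^3\pi_*\sO_Y$ vanishes at some generic point of $\Supp R^2\pi_*\sO_Y$. Localize there. Then $d\geq4$, and $H^2(V,\sO_V)=H^2(U,\sO_U)=H^3_\m(R)=0$. By \eqref{eq:V}, both $H^2(V,W_n\sO_V)$ and $H^3(Y,W_n\sO_Y)$ vanish for every $n$. Therefore both maps in
\[ H^2_Z(Y,W_n\sO_Y)\to H^2(Y,W_n\sO_Y)\to H^2(Y,\sO_Y) \]
are surjective. Their composite factors through $H^2_Z(Y,\sO_Y)$, so it is zero for $n\gg0$ by Theorem \ref{thm:witt}. Thus $H^2(Y,\sO_Y)=0$, a contradiction. This proves (2).

Under both hypotheses, $R\pi_*\sO_Y=\sO_X$ outside a closed set of codimension at least five. Since $X$ is Cohen--Macaulay, Grothendieck duality gives $R\pi_*\omega_Y=\omega_X$ on the same open set.
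\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Theorem \ref{thm:B} gives (3)$\Rightarrow$(2), duality gives (2)$\Rightarrow$(1), and Theorem \ref{thm:A} gives (1)$\Rightarrow$(3).
\end{proof}

\end{document}
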